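\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\disk}{\mathbb D}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[Integral cup products and Johnson invariants]{Integral cup products in surface bundles and the higher Johnson invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
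Salter showed that the twisted MMM class $m_{0,k+2}$ computes cup products in surface bundles and extends $(k+2)!$ times the higher Johnson invariant $\tau_k$ to the mapping class group. We construct an integral class which extends $(k+1)!\,\tau_k$, and we prove that no smaller multiple extends when $g\ge 3k+4$. We also decide, for every $g$ and $k$, whether $\tau_k$ is surjective over $\Z$, and we show that $\tau_k$ vanishes on the Torelli group of a bordered surface exactly when $k\ge g$. Finally, we prove that a surface bundle, with or without a section, has the integral cohomology algebra of a trivial bundle if and only if its monodromy lies in the Johnson kernel.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the divisibility properties of cup products in surface bundles. Rationally, these products, the twisted Mumford--Morita--Miller (MMM) classes and Johnson's higher invariants carry the same information. Over the integers there are denominators and cokernels to account for, and our aim is to find them.

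Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, and put $H=H_1(\Sigma;\Z)$. We write $\Mod_g$, $\Mod_{g,*}$ and $\Mod_g^1$ for the mapping class groups of the closed, the pointed and the once-bordered surface. The same decorations are used for the Torelli group $\I_g$ and the Johnson kernel $\K_g$. Coefficients are integral unless stated otherwise. Johnson \cite{JoSurvey} used the Abel--Jacobi map in families to define homomorphisms
\[
\tau_k: H_k(\I_{g,*})\to\wedge^{k+2}H,
\]
of which $\tau_1$ is the Johnson homomorphism. Kawazumi \cite{Ka} defined the twisted MMM classes $m_{0,n}\in H^{n-2}(\Mod_{g,*};H^{\otimes n})$. Both are recalled in Section \ref{sec:prelim}.

Our starting point is the work of Salter \cite{Sa}. He proved that $m_{0,n}$ computes $n$-fold cup products in surface bundles, and that its projection to $\wedge^nH\otimes\Q$ restricts to $\pm n!\,\tau_{n-2}$ on the Torelli group. The first theorem replaces $n!$ by $(n-1)!$ and shows that this constant is the best possible. Here $L:\wedge^nH\to H^{\otimes n}$ is antisymmetrization, without denominators.

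\begin{maintheorem}[The optimal extension]\label{thm:A}
Let $k\ge1$ and $n=k+2$.
\begin{enumerate}
\item For every $g\ge2$ there is a class $u_n\in H^k(\Mod_{g,*};\wedge^nH)$ such that
\[
L_*u_n=(k+1)!\ m_{0,n}\qquad\text{and}\qquad u_n|_{\I_{g,*}}=(k+1)!\ \tau_k .
\]
\item Let $g\ge3k+4$. If a class in $H^k(\Mod_g^1;\wedge^nH)$ induces the homomorphism $N\tau_k$ on $H_k(\I_g^1)$, then $(k+1)!$ divides $N$.
\end{enumerate}
Thus for $g\ge 3k+4$, the class $N\tau_k$ extends integrally to $\Mod_{g,*}$, or to $\Mod_g^1$, if and only if $(k+1)!$ divides $N$.
\end{maintheorem}

The case $k=1$ is due to Morita \cite{MoExt}, whose extension of the Johnson homomorphism takes values in $\frac12\wedge^3H$. Theorem \ref{thm:A} identifies his denominator $2$ as the first term of the sequence $(k+1)!$.

Johnson asked whether the $\tau_k$ are rational isomorphisms \cite[Question C]{JoSurvey}. Hain \cite{Hain} and Church--Farb \cite{CF} showed that injectivity fails, and Church--Farb showed that $\tau_2$ is rationally surjective. Salter proved that $\tau_k$ is not rationally surjective on $\I_g^1$ when $k\equiv2\pmod4$, and he tied the case $k\equiv0\pmod 4$ to the even MMM classes. Gaifullin \cite{Ga}, building on Kupers and Randal-Williams \cite{KRW}, has since determined $H^*(\I_g^1;\Q)$ in a stable range, and has shown that the even MMM classes are nonzero there. Over $\Z$ there are further obstructions to surjectivity, and they suffice to settle the question in every genus and degree.

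\begin{maintheorem}[Integral surjectivity]\label{thm:B}
Let $g\ge2$ and $1\le k\le 2g-2$.
\begin{enumerate}
\item The map $\tau_k:H_k(\I_{g,*})\to\wedge^{k+2}H$ is surjective if and only if $k=1$, or $k=3$ and $g\ge4$. Its cokernel is $\Z/g$ for $k=2$, and it maps onto $\Z/2$ for $k\ge4$.
\item The map $\tau_k:H_k(\I_g^1)\to\wedge^{k+2}H$ is surjective if and only if $k=1$. For $k\ge2$ its cokernel maps onto $\Z/p$ for every prime $p\le (k+4)/2$.
\end{enumerate}
\end{maintheorem}

For $k>2g-2$ the target of $\tau_k$ is zero. On the bordered group the map itself becomes zero about halfway to that point.

\begin{maintheorem}[Vanishing range]\label{thm:C}
The map $\tau_k:H_k(\I_g^1)\to\wedge^{k+2}H$ is zero if and only if $k\ge g$.
\end{maintheorem}

The nonvanishing for $k<g$ is due to Church--Farb. The vanishing is a version for families of a known fact about a single pointed curve: its $n$th modified diagonal, in the sense of Gross--Schoen \cite{GS}, vanishes rationally for $n\ge g+2$. See Moonen--Yin \cite{MY}.

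We turn last to the topology of individual bundles. Salter proved that a bundle with a section and with monodromy in $\K_{g,*}$ has the rational cohomology ring of a product. The section and the rational coefficients are both unnecessary, and the converse holds.

\begin{maintheorem}[Integral K\"unneth formula]\label{thm:D}
For an oriented $\Sigma$-bundle $E\to B$ over a connected CW complex, the following are equivalent.
\begin{enumerate}
\item The monodromy lies in $\K_g$.
\item There is an isomorphism $H^*(E)\cong H^*(B)\otimes H^*(\Sigma)$ of graded $H^*(B)$-algebras.
\item There is such an isomorphism with rational coefficients.
\end{enumerate}
Moreover, the MMM classes $e_i\in H^{2i}(\K_g;\Z)$ and the classes $\tau_k\in H^k(\K_{g,*};\wedge^{k+2}H)$ vanish for all $i,k\ge1$.
\end{maintheorem}

The rational forms of the last two assertions are due to Morita \cite{MoLin} and Salter respectively. We do not determine the optimal constant in Theorem \ref{thm:A} for $k<g<3k+4$, nor the full cokernels in Theorem \ref{thm:B}.

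The main tool is the fiberwise symmetric product. The class $u_n$ comes from a Chern class on it, and the lower bound comes from transplanting a hyperplane in $\Sym^nS^2=\CP^n$ into a surface of large genus. Theorem \ref{thm:B} rests on Rokhlin's theorem.

Section \ref{sec:prelim} contains background. The two parts of Theorem \ref{thm:A} are proved in Sections \ref{sec:exist} and \ref{sec:optimal}. The last three sections treat Theorems \ref{thm:B}, \ref{thm:C} and \ref{thm:D} in turn.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multilinear algebra}
Let $a_i,b_i$ be a symplectic basis of $H$, and let $\alpha_i,\beta_i$ be the dual basis of $H^1=H^1(\Sigma)$. Let $q:H^{\otimes n}\to\wedge^nH$ be the projection, so that $Lq$ is the signed sum of all permutations of the factors. The map $L$ is a split injection of abelian groups. We pair $\wedge^nH$ with $\wedge^nH^1$ by
\[
\langle w,v_1\wedge\dots\wedge v_n\rangle=\langle Lw,v_1\otimes\dots\otimes v_n\rangle .
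\]
Put $\theta=\sum\alpha_i\wedge\beta_i$. Its divided powers $\theta^{[m]}=\theta^m/m!$ lie in $\wedge^{2m}H^1$.

\subsection{Twisted MMM classes and Johnson invariants}
For any bundle with closed oriented fiber, $\pi_!$ denotes the Gysin homomorphism. We omit pullbacks from the base from the notation. Let $\pi:E\to B$ be a $\Sigma$-bundle with vertical Euler class $\bar e$. Its MMM classes are $e_i=\pi_!(\bar e^{\,i+1})$.

Given a section $\sigma$, put $e=\sigma^*\bar e$ and let $\nu\in H^2(E)$ be the class dual to $\sigma(B)$. Then
\[
\pi_!\nu=1,\qquad \sigma^*\nu=e,\qquad \nu x=\nu\,\sigma^*x\quad(x\in H^*(E)).
\]
There is a unique class $k_0\in H^1(E,\sigma(B);H)$ which restricts to the identity of $H$ on each fiber, and $m_{0,n}=\pi_!(k_0^n)$.

Suppose that the monodromy acts trivially on $H$; we then call $E$ a \emph{Torelli bundle}. Each $v\in H^1$ has a unique lift to $H^1(E)$ vanishing on the section, namely $v_*k_0$. We denote this lift by $v$ as well. The lifts define the fiberwise Abel--Jacobi map $E\to T^{2g}$, so Johnson's invariant is the class
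\begin{equation}\label{eq:tau}
\tau_k(v_1\wedge\dots\wedge v_{k+2})=\pi_!(v_1\cdots v_{k+2})\in H^k(B),
\end{equation}
up to a sign convention; see \cite[Section 5]{Sa}. Thus $L_*\tau_k=m_{0,k+2}$ on $\I_{g,*}$. We will use Morita's formula \cite[Theorem 6.1]{KM}:
\begin{equation}\label{eq:theta}
2\theta=2\nu-\bar e-e\quad\text{in }H^2(E;\Q).
\end{equation}
We also recall that $e_1$ vanishes rationally for Torelli bundles.

Johnson \cite{JoAb} proved that $\tau_1$ is surjective on $\I_g^1$ and on $\I_{g,*}$. On the point-pushing subgroup $\pi_1\Sigma$ it is given by $\gamma\mapsto\pm\Omega\wedge[\gamma]$, where $\Omega=\sum a_i\wedge b_i$. The subgroup $\Omega\wedge H\cong H$ is a direct summand of $\wedge^3H$. The groups $\K_{g,*}$ and $\K_g$ are the kernels of $\tau_1$ and of the induced map $\I_g\to\wedge^3H/(\Omega\wedge H)$.

\subsection{Nested tori}\label{sub:nested}
Consider a once-bordered surface with handles numbered $0,\dots,d$. Choose $d$ disjoint bounding pairs such that the $j$th has homology class $a_j$ and separates the handles $0,\dots,j-1$ from the boundary. The bounding pair maps commute, so they define a Torelli bundle over $T^d$, which we call a \emph{nested torus}. Church and Farb \cite[Section 3]{CF} proved that
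\begin{equation}\label{eq:nested}
\tau_d[T^d]=\pm\, a_0\wedge b_0\wedge a_1\wedge\dots\wedge a_d .
\end{equation}
Since $e=0$ for this bundle, \eqref{eq:theta} and \eqref{eq:nested} give
\begin{equation}\label{eq:nested2}
\langle\pi_!(\alpha_0\beta_0\alpha_1\cdots\alpha_d),[T^d]\rangle=\pm1,\qquad
\langle\pi_!(\bar e\,\alpha_1\cdots\alpha_d),[T^d]\rangle=\pm2\quad(d\ge1).
\end{equation}

\subsection{Products in Torelli bundles}
The next lemma holds over $\Z$ and over $\Q$, and it needs no section. For related rational results see \cite{KM}. Let $E\to B$ be a Torelli bundle, and suppose that the basis $\alpha_i,\beta_i$ has been lifted to classes $x_1,\dots,x_{2g}\in H^1(E)$. Put $\omega=\alpha_1\beta_1$. By the Leray--Hirsch theorem, $H^*(E)$ is free over $H^*(B)$ on $1,x_1,\dots,x_{2g},\omega$.

\begin{lemma}\label{lem:subring}
Let $R\subset H^*(B)$ be the subalgebra generated by the classes $\pi_!(x_ix_jx_l)\in H^1(B)$. Then the $R$-span $M$ of $1,x_1,\dots,x_{2g},\omega$ is a subring of $H^*(E)$.
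\end{lemma}

\begin{proof}
Write $x_ix_j=\langle x_i,x_j\rangle\omega+\sum_l y_{ij}^l\,x_l+c_{ij}$. Multiplying by basis elements and applying $\pi_!$ shows that $y_{ij}^l\in R$, since the intersection form is unimodular.

If $\langle x_i,x_j\rangle=0$, the coefficient of $x_i$ in the identity $x_i(x_ix_j)=0$ gives $c_{ij}=\pm\sum_l y_{ij}^l y_{il}^i\in R$. Next let $(x_i,x_j)=(\alpha_s,\beta_s)$. If $s=1$ then $c_{ij}=0$. If $s\ne1$, the coefficient of $\alpha_s$ in $\alpha_s\omega=(\alpha_s\alpha_1)\beta_1$ lies in $R$. The coefficient of $\alpha_s$ in $\alpha_s(\alpha_s\beta_s)=0$ then shows that $c_{ij}\in R$.

Hence all $x_ix_j$ lie in $M$. So does $x_i\omega=(x_i\alpha_1)\beta_1$, because either it vanishes or $x_i\alpha_1$ has no $\omega$-term. Thus $M$ is closed under multiplication by each $x_i$.
\end{proof}

\section{The class $u_n$: Theorem \ref{thm:A}(1)}\label{sec:exist}

Let $E\to B$ be the universal bundle with section, realized as the Borel construction for the action of $\Mod_{g,*}$ on the universal curve over Teichm\"uller space. Let $E^n$ and $E^{(n)}$ be its fiberwise power and symmetric power, and let $\rho:E^n\to E^{(n)}$ be the quotient map. Both are bundles of closed complex $n$-manifolds. Let $A\subset E^n$ be the locus where some point lies on the section, and put $A'=\rho(A)$.

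The homology of the fibers of the pairs $(E^n,A)$ and $(E^{(n)},A')$ vanishes below degree $n$. In degree $n$, the map $\rho$ induces $q:H^{\otimes n}\to\wedge^nH$; see \cite{Mac,KS}. For a local system $M$ on $B$, the Serre spectral sequence therefore gives
\[
H^n(E^n,A;M)=\Hom_{\pi_1B}(H^{\otimes n},M),\qquad
H^n(E^{(n)},A';M)=\Hom_{\pi_1B}(\wedge^nH,M).
\]
Let $K=k_0\times\dots\times k_0$ and $\Theta$ be the classes corresponding to the two identity maps.

The ramified covering $\rho$ has a transfer $\rho_!$ \cite{Sm}. It satisfies the projection formula and the identities $\pi_!\rho_!=\pi_!$ and $\rho^*\rho_!=\sum_{s\in S_n}s^*$. Hence $\rho^*\rho_!K$ corresponds to $Lq$. Since $q$ is onto,
\begin{equation}\label{eq:Theta}
\rho^*\Theta=q_*K,\qquad \rho_!K=L_*\Theta .
\end{equation}

Let $V\to E^{(n)}$ be the tautological complex vector bundle of rank $n$, whose fiber at a divisor $D$ is $H^0(\cO_D)$. Write $\Delta_{ij}\in H^2(E^n)$ for the class of the locus $x_i=x_j$, and $\Delta\in H^{2n-2}(E^n)$ for the class of the small diagonal.

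\begin{lemma}\label{lem:chern}
There is an equality $\rho^*c_{n-1}(V^\vee)=(n-1)!\,\Delta$.
\end{lemma}

\begin{proof}
Filter $\rho^*V$ by the subdivisors $x_1+\dots+x_j$. The $j$th quotient is the line bundle with fiber $\cO(-x_1-\dots-x_{j-1})|_{x_j}$, whose Chern class is $-\sum_{i<j}\Delta_{ij}$. Therefore
\[
\rho^*c_{n-1}(V^\vee)=\prod_{j=2}^n\ \sum_{i<j}\Delta_{ij}.
\]
In each of the $(n-1)!$ terms of the expansion, the pairs $ij$ are the edges of a tree on $\{1,\dots,n\}$. The corresponding loci meet transversally in the small diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
Define
\[
u_n=\pi_!\big(c_{n-1}(V^\vee)\,\Theta\big)\in H^{n-2}(B;\wedge^nH).
\]
By \eqref{eq:Theta} and Lemma \ref{lem:chern},
\[
L_*u_n=\pi_!\big(c_{n-1}(V^\vee)\,\rho_!K\big)=(n-1)!\,\pi_!(\Delta K)=(n-1)!\,m_{0,n}.
\]
On $\I_{g,*}$ the coefficients are constant, so $L_*$ is injective. Since $m_{0,n}=L_*\tau_k$ there, $u_n$ restricts to $(n-1)!\,\tau_k$.
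\end{proof}

\section{Optimality: Theorem \ref{thm:A}(2)}\label{sec:optimal}

Let $G$ be the group of diffeomorphisms of $\Sigma$ fixing a closed disk $\disk$ pointwise, and write $X_G$ for the Borel construction on a $G$-space $X$. In this section $B=BG=K(\Mod_g^1,1)$ and $E=\Sigma_G$, with the section given by the center of $\disk$. Put $Y=E^n\setminus A$, and let $\bar e_i\in H^2(Y)$ be the vertical Euler class of the $i$th factor.

The hypothesis $g\ge3k+4$ says that $2n-2\le(2g-2)/3$. We use two standard facts, both valid in degrees at most $(2g-2)/3$.
\begin{enumerate}
\item[(S1)] Capping off boundary components, $\Mod_g^{r+1}\to\Mod_g^1$, induces an isomorphism on integral homology. This is Harer's stability theorem \cite{Har}, with the range of \cite{Bo,RW}.
\item[(S2)] The rational cohomology of the mapping class group of genus $g$ with one boundary component and $r$ ordered marked points is generated by the $e_j$ and the Euler classes at the marked points. This follows from stability, the Madsen--Weiss theorem \cite{MW} and \cite[Section 2]{Lo}.
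\end{enumerate}

Suppose that $u\in H^k(B;\wedge^nH)$ induces $N\tau_k$. We will convert $u$ into an untwisted integral class and evaluate that class on a suitable cycle.

\para{Step 1: A class on the symmetric product}
The intersection form induces an invariant unimodular pairing on $\wedge^nH$. Contracting $u\,\Theta$ by this pairing gives
\[
\Psi\in H^{2n-2}(E^{(n)};\Z).
\]
Let $\psi\in H^{2n-2}(Y;\Q)$ be the restriction of $\rho^*\Psi$. By \eqref{eq:Theta}, it is the contraction of $L_*u$ with $K$.

For $\xi\in H^{2n-2}(Y;\Q)$ and $v=(v_1,\dots,v_n)\in(H^1)^n$, pull back to the Torelli group and put
\[
\xi[v]=\pi_!\big(\xi\cdot(v_1\times\dots\times v_n)\big)\in H^k(\I_g^1;\Q).
\]
This makes sense because $v_1\times\dots\times v_n$ is a class relative to $A$. We have $\Delta[v]=\tau_k(v_1\wedge\dots\wedge v_n)$ and $\psi[v]=\pm u(v_1\wedge\dots\wedge v_n)$, with a sign depending only on $n$. After changing the sign of $\Psi$ if necessary,
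\begin{equation}\label{eq:bracket}
(\psi-N\Delta)[v]=0\quad\text{for all }v.
\end{equation}

\para{Step 2: The form of $\psi$}
By a \emph{monomial} we mean a class
\[
\kappa\prod_{I\in P}\Delta_I\,\bar e_I^{\,w_I}.
\]
Here $\kappa$ is a monomial in $e_1,e_2,\dots$, and $P$ is a partition of $\{1,\dots,n\}$ whose blocks $I$ carry weights $w_I\ge0$. The class $\Delta_I$ is that of the locus where the points indexed by $I$ coincide, and $\bar e_I=\bar e_i$ for any $i\in I$.

\begin{lemma}\label{lem:form}
The class $\psi-N\Delta$ is a rational combination of monomials, each divisible by some $e_j$ or by some $\bar e_i^{\,2}$.
\end{lemma}

\begin{proof}
Following Looijenga \cite{Lo}, stratify $Y$ according to which points coincide. By (S2), the cohomology of each stratum in degrees at most $2n-2$ consists of polynomials in the $e_j$ and $\bar e_i$. Add the strata one at a time, starting from the open one. The Gysin sequences show that monomials span $H^{2n-2}(Y;\Q)$.

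Let $r_i:Y\to Y$ replace the $i$th point by a fixed point of $\disk$ other than the center. Then $r_i^*$ kills $\bar e_i$, all $\Delta_{ij}$, and $K$. So $r_i^*$ fixes a monomial having $\{i\}$ as a block of weight $0$, and it kills every other monomial. It also kills $\psi$ and $\Delta$. Applying $\prod_i(1-r_i^*)$, we can write $\psi-N\Delta$ as a combination of monomials with no singleton block of weight $0$.

Call such a monomial \emph{simple} if $\kappa=1$ and all weights are at most $1$. We must show that no simple monomial occurs. Suppose otherwise, and among those which occur choose one, $(P,w)$, with the largest number $c$ of blocks. Its degree is $2n-2$, so $\sum w_I=c-1$. Exactly one block has weight $0$, and since that block is not a singleton, $c\le n-1$.

Put $d_I=|I|-2+2w_I\ge0$. Then
\[
\sum d_I=k,\qquad \sum(d_I+1)=k+c\le 2k+1\le g.
\]
So we can choose disjoint once-bordered subsurfaces $S_I\subset\Sigma\setminus\disk$ of genus $d_I+1$, and a nested torus $T_I$ in each. Their product $T$ is a $k$-cycle in $\I_g^1$. By \eqref{eq:nested2}, there are classes $v_i$ for $i\in I$, supported in $S_I$, such that $\pi_!(\bar e^{\,w_I}\prod_{i\in I}v_i)$ is nonzero on $T_I$. We evaluate \eqref{eq:bracket} on $T$.

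The monodromy over $T$ consists of twists in disjoint annuli. These preserve a vector field which is rotational on the annuli and has isolated zeros elsewhere. Hence $\bar e$ is a combination of disjoint sections with trivial normal bundles. So $\bar e^{\,2}=0$ and all $e_j$ vanish, and only simple monomials contribute.

A simple monomial $(P',w')$ contributes its coefficient times
\[
\pm\Big\langle\prod_{J\in P'}\pi_!\Big(\bar e^{\,w'_J}\prod_{i\in J}v_i\Big),[T]\Big\rangle .
\]
Classes supported in different $S_I$ have product zero, so this vanishes unless $P'$ refines $P$. By the choice of $c$ we then have $P'=P$. The factor indexed by $I$ is pulled back from $T_I$, so degrees force $w'=w$. Exactly one term survives, and it is nonzero. This contradicts \eqref{eq:bracket}.
\end{proof}

\para{Step 3: Transplanting a hyperplane}
Identify $\Sym^nS^2$ with $\CP^n$. Let $\mathcal P$ be the poset of open sets
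\[
O=\Sym^{m_1}U_1\times\dots\times\Sym^{m_r}U_r\subset\CP^n,\qquad m_i\ge1,\quad \textstyle\sum m_i=n,
\]
where the $U_i\subset S^2$ are round open disks with disjoint closures. These sets form a basis of the topology. Hence the map $\operatorname{hocolim}_{O\in\mathcal P}O\to\CP^n$ is a weak equivalence \cite[Proposition 4.6]{DI}.

Let $F(O)$ be the space of orientation-preserving smooth embeddings of $\overline U_1\sqcup\dots\sqcup\overline U_r$ in $\Sigma\setminus\disk$. Restriction makes $F$ a contravariant functor on $\mathcal P$. Let $Z$ be the realization of the simplicial $G$-space
\[
Z_j=\coprod_{O_0\subset\dots\subset O_j}O_0\times F(O_j).
\]
The assignments $(D,\varphi)\mapsto D$ and $(D,\varphi)\mapsto\varphi(D)$ define maps
\[
\CP^n\times B\xleftarrow{\ f\ }Z_G\xrightarrow{\ h\ }E^{(n)}.
\]
By isotopy extension, $F(O)_G$ is a $K(\Mod_g^{r+1},1)$, and its map to $B$ caps off $r$ boundary components. Apply (S1) in each simplicial degree. The spectral sequence of the realization shows that $f$ is surjective on $H_{2n-2}$. Choose
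\[
z\in H_{2n-2}(Z_G;\Z)\quad\text{with}\quad f_*z=[\CP^{n-1}]\times[\mathrm{pt}].
\]

\para{Step 4: Evaluation}
Define $\widetilde Z$ as we defined $Z$, but with $O_0$ replaced by its preimage in $(S^2)^n$. Then $Z=\widetilde Z/S_n$, so $H^*(Z_G;\Q)$ injects into $H^*(\widetilde Z_G;\Q)$. The maps $f$ and $h$ lift to
\[
(S^2)^n\times B\xleftarrow{\ \tilde f\ }\widetilde Z_G\xrightarrow{\ \tilde h\ }Y .
\]
The classes $e_j$, $\bar e_i$ and $\Delta_{ij}$ are defined at both ends, and we claim that their pullbacks agree. For $e_j$ this is clear. For $\bar e_i$, the derivative of $\varphi$ identifies the two oriented plane bundles.

For $\Delta_{ij}$, the two diagonals have the same preimage $X\subset\widetilde Z_G$, since $\varphi$ is injective. Both pullbacks therefore come from $H^2(\widetilde Z_G,\widetilde Z_G\setminus X)$. In each simplicial degree $X$ has an oriented normal bundle of rank $2$, so the relative cohomology vanishes below degree $2$. It follows that a relative class of degree $2$ is determined by its restriction to simplicial degree $0$. There both classes are the Thom class, because $\varphi$ preserves orientation. This proves the claim.

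By Lemma \ref{lem:form}, we now have $\tilde h^*\psi=\tilde f^*\psi_0$ for a rational class $\psi_0$ on $(S^2)^n\times B$. The classes $e_j$ and $\bar e_i^{\,2}$ vanish on $(S^2)^n\times\mathrm{pt}$, so $\psi_0$ restricts to $N\Delta$ there. Since $\psi$ and $\Delta$ are symmetric, we may average $\psi_0$ over $S_n$. It then descends to a rational class $\Psi_0$ on $\CP^n\times B$, and $h^*\Psi=f^*\Psi_0$ rationally.

The cycle $\mathrm{pt}\times(S^2)^{n-1}$ meets the small diagonal transversally in one point. It maps onto a hyperplane of $\CP^n$ with degree $(n-1)!$. Therefore
\[
\langle h^*\Psi,z\rangle=\langle\Psi_0,[\CP^{n-1}]\times[\mathrm{pt}]\rangle=\frac{N}{(n-1)!}.
\]
The left side is an integer. This completes the proof of Theorem \ref{thm:A}. \qed

\section{The integral image: Theorem \ref{thm:B}}\label{sec:image}

Let $E\to B$ be the universal Torelli bundle with section. For a space $X$, let $\Lambda\subset H^*(X;\Q)$ denote the image of integral cohomology. It is a subring, it is preserved by Gysin maps, and it consists of the classes taking integer values on $H_*(X;\Z)$.

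\para{Step 1: Divisibility of the Euler class}

\begin{lemma}\label{lem:euler}
The classes $e^m$ and $\bar e^{\,m}$ are divisible by $(m+1)!$ in integral cohomology. Moreover, $\bar e^{\,2}-e^2\in48\Lambda$.
\end{lemma}

\begin{proof}
Put $\nu'=\nu-e$. Since $\sigma^*\nu'=0$ and $\pi_!\nu'=1$, we have $\nu'=\alpha_1\beta_1+\sum y_jx_j$ with $y_j\in H^1(B)$. Integral classes of degree one have square zero. So $\nu'$ is a sum of commuting elements of square zero, and $(\nu')^{m+1}$ is divisible by $(m+1)!$. On the other hand $\nu\nu'=0$, so $\pi_!((\nu')^{m+1})=(-e)^m$. This proves the claim for $e$. Applying it to $E\times_BE\to E$ with the diagonal section proves it for $\bar e$.

Next expand $\bar e^{\,2}-e^2$ rationally in the basis $1,x_j,\omega$. The coefficient of $1$ vanishes, by restriction to the section. The coefficient of $\omega$ is $e_1=0$. The other coefficients are, up to sign, the classes $\pi_!(\bar e^{\,2}x_j)\in H^3(B;\Q)$. We must show that these take values in $48\Z$.

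Every class in $H_3(B)$ is represented by a closed oriented $3$-manifold, which is parallelizable. Pull back the bundle to this manifold. In the total space, let $M^4$ be a regular fiber of a map to $S^1$ representing $x_j$. The tangent bundle of $M$ is stably isomorphic to the restriction of the vertical tangent bundle. Since $\bar e$ is even, $M$ is spin. By the theorems of Hirzebruch and Rokhlin,
\[
\langle\bar e^{\,2},[M]\rangle=\langle p_1(M),[M]\rangle=3\operatorname{sign}(M)\in48\Z.\qedhere
\]
\end{proof}

\para{Step 2: Obstructions to surjectivity}
Suppose that $\theta^{[m]}\in r\Lambda$ on $E$ and that $2m\le k+2\le 2g$. Let $\gamma$ be a product of $k+2-2m$ distinct basis elements $\alpha_i,\beta_i$ with $i>m$. Then $\theta^{[m]}\wedge\gamma$ is a surjection $\wedge^{k+2}H\to\Z$. By \eqref{eq:tau} it takes the image of $\tau_k$ into $r\Z$. So the cokernel of $\tau_k$ maps onto $\Z/r$.

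Put $x=-\bar e/2$ and $y=-e/2$. By Lemma \ref{lem:euler} and \eqref{eq:theta},
\[
x,y\in\Lambda,\qquad x^2-y^2\in12\Lambda,\qquad \theta=\nu+x+y .
\]
Since $\theta\nu=0$ and $\nu^2=-2y\nu$, we obtain
\begin{equation}\label{eq:power}
\theta^m=(x+y)^m+(2y)^{m-1}\nu\qquad(m\ge1).
\end{equation}

Over $\I_g^1$ we have $y=0$, so $\theta^m=x^m$ for $m\ge2$. Hence $\theta^{[2]}\in6\Lambda$. For an odd prime $p$, Lemma \ref{lem:euler} gives $2^{p-1}\theta^{[p-1]}\in p\Lambda$, and so $\theta^{[p-1]}\in p\Lambda$. Together with Johnson's result for $k=1$, this proves part (2).

Over $\I_{g,*}$, we have $(x+y)^3\equiv4y^2(x+y)$ modulo $12\Lambda$. By \eqref{eq:power}, $6\theta^{[3]}=\theta^3\in4\Lambda$, and so $\theta^{[3]}\in2\Lambda$. This proves part (1) for $k\ge4$.

\para{Step 3: The case $k=2$}
We have $\pi_!x=g-1$ and $\pi_!(x^2)=0$. So \eqref{eq:power} gives
\[
\pi_!\theta^{[2]}=g\,y .
\]
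The class $y$ takes the value $1$ on $H_2(\I_{g,*})$. For $g=2$ it does so on the point-pushing subgroup. For $g\ge3$, use the Gysin sequence
\[
H_2(\I_{g,*})\xrightarrow{\ e\ }\Z\longrightarrow H_1(\I_g^1),
\]
in which $1$ maps to the boundary twist. Twice this twist is zero in $H_1(\I_g^1)$ by \cite{JoIII}. Thus in all cases $\theta^{[2]}$ maps the image of $\tau_2$ onto $g\Z$.

It remains to show that the image contains the kernel of $\theta^{[2]}$. This kernel is zero for $g=2$, so let $g\ge3$. The image of any $\tau_k$ is invariant under $\Sp(2g,\Z)$. This group permutes transitively, up to sign, the basis monomials containing a given number of pairs $a_i\wedge b_i$. It also contains the maps
\[
s_{ij}:\quad a_i\mapsto a_i+a_j,\quad b_j\mapsto b_j-b_i ,
\]
which fix the other basis vectors. If a monomial contains $a_i\wedge b_i$ and does not involve the index $j$, then $s_{ij}-1$ takes it to a monomial with one pair fewer.

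By \eqref{eq:nested}, the image of $\tau_2$ contains the monomials with one pair. It therefore contains those with no pair, when they exist. Applying $s_{23}-1$ to $a_1\wedge b_1\wedge a_2\wedge b_3$ shows that it also contains
\[
a_1\wedge b_1\wedge(a_3\wedge b_3-a_2\wedge b_2).
\]
These elements and their translates span the kernel of $\theta^{[2]}$. Hence the cokernel of $\tau_2$ is $\Z/g$.

\para{Step 4: The case $k=3$}
First let $g\ge4$. Choose bounding pair maps $f_1,f_2$, supported in disjoint once-bordered subsurfaces of genus $2$, with
\[
\tau_1(f_1)=a_1\wedge b_1\wedge a_2,\qquad \tau_1(f_2)=a_3\wedge b_3\wedge a_4 .
\]
Let $X\to T^2$ be the associated bundle. Any product of four of the classes $x_j$ vanishes on $X$, since either two factors have disjoint supports or all four are pulled back from a mapping torus.

The first projection $X\times_{T^2}X\to X$, with the diagonal section, is a Torelli bundle in which $v$ lifts to $1\times v-v\times1$. Let $z\in H_3(X)$ be Poincar\'e dual to $\alpha_4$. Writing $v_S=\prod_{i\in S}v_i$, we find
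\[
\langle\tau_3(z),v_1\wedge\dots\wedge v_5\rangle=\sum_{S\subset\{1,\dots,5\}}\pm\big\langle\pi_!(v_S)\,\pi_!(\alpha_4v_{S^c}),[T^2]\big\rangle .
\]
Only the terms with $|S|=3$ survive, and only $f_2$ contributes to the second factor. Hence
\[
\tau_3(z)=\pm\,a_1\wedge b_1\wedge a_2\wedge a_3\wedge b_3 .
\]
So the image contains all monomials with two pairs. Applying the maps $s_{ij}-1$ gives those with one pair, and then those with none, which exist only for $g\ge5$. Thus $\tau_3$ is surjective.

Now let $g=3$; we show that $\tau_3$ is rationally zero. Let $E_0\to B_0$ be the universal closed Torelli bundle, so that $E_0=K(\I_{3,*},1)$. Choose rational lifts $x_j\in H^1(E_0;\Q)$, which exist because the fiber has nonzero Euler characteristic. Hain \cite[Section 10]{Hain} showed that the kernel of the cup product on $\wedge^2H^1(\I_g;\Q)$ is $V(2\lambda_2)\oplus V(0)$ for $g\ge3$. For $g=3$ this is the whole space, of dimension $\binom{14}{2}=90+1$. So the algebra $R$ of Lemma \ref{lem:subring} is concentrated in degrees $0$ and $1$.

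The class
\[
t=\tau_3(v_1\wedge\dots\wedge v_5)=\sum_S\pm\,\pi_!(v_S)\,v_{S^c}\in H^3(E_0;\Q)
\]
lies in the ring $M$ of that lemma, so $t=(\pi_!t)\,\omega$. But $\pi_!t$ is the integral of $\prod_{i=1}^5(1\times v_i-v_i\times1)$ over the fibers $\Sigma\times\Sigma$. Exchanging the two factors preserves orientation and negates the integrand. Thus $t=0$. The case $k=3$ does not arise for $g=2$, so Theorem \ref{thm:B} is proved. \qed

\section{Vanishing on the bordered Torelli group: Theorem \ref{thm:C}}\label{sec:vanish}

For $k<g$, the map $\tau_k$ is nonzero by \eqref{eq:nested}. For the converse we use rational coefficients, which is enough since $\wedge^{k+2}H$ is torsion-free. The idea, as in the study of modified diagonals, is to use the functions with a single pole of order at most $n=g+1$.

Take $B$ to be the Torelli space of Riemann surfaces with a point $p$ and a nonzero tangent vector at $p$. It is a complex manifold and a $K(\I_g^1,1)$. Let $\pi:E\to B$ be its universal curve, and consider the vector bundles
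\[
W=\pi_*\cO(2gp),\qquad Q=\pi_*\big(\cO(2gp)/\cO(np)\big),
\]
of ranks $g+1$ and $g-1$. The bundles $Q$ and $\pi_*(\cO(2gp)/\cO)$ are filtered by powers of the tangent line at $p$, which is trivial. The bundle $R^1\pi_*\cO$ is pulled back from the Siegel upper half space, which is contractible. The exact sequence
\[
0\to\cO_B\to W\to\pi_*(\cO(2gp)/\cO)\to R^1\pi_*\cO\to0
\]
now shows that $c(W)=c(Q)=1$.

Let $\mathbb P(W)$ be the bundle of lines in $W$, and put $\eta=c_1(\cO(1))$. Then
\[
H^*(\mathbb P(W))=H^*(B)[\eta]/(\eta^{g+1}).
\]
The map $W\to Q$ gives a section of $Q\otimes\cO(1)$, whose Euler class is $\eta^{g-1}$. Let $X$ be its zero locus. A class which vanishes on the analytic set $X$ vanishes on a neighborhood of $X$, so it is killed by $\eta^{g-1}$.

A point of $X$ is a nonzero section of $\cO(np)$ on a fiber of $E$, up to scale. Taking its divisor defines a map $X\to E^{(n)}$. Under this map the class of the universal divisor $\mathcal D$ pulls back to $n\nu+\eta$.

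Regard $k_0$ as an element $\xi$ of even total degree in the graded-commutative algebra $H^*(E)\otimes\wedge^*H$. Then $t_m=\pi_!(\xi^m)$ equals $\pm m!\,\tau_{m-2}$. On $E^{(n)}$ put $p_m=\pi_!(\xi^m[\mathcal D])$. Its pullback to $E^n$ is the power sum $\xi_1^m+\dots+\xi_n^m$ of $n$ commuting elements. By Newton's identities, for $m>n$ the class $p_m$ is a polynomial in $p_1,\dots,p_n$ with no constant or linear term.

On $X$ we have $p_j=\eta\,t_j$ for all $j\ge1$, since $\nu\xi=0$. So for $m>n$, a class of the form $\eta\,t_m+\eta^2\zeta$ on $\mathbb P(W)$ vanishes on $X$. Multiplying by $\eta^{g-1}$ gives $\eta^g\,t_m=0$, and hence $t_m=0$. This is the vanishing of $\tau_k$ for $k=m-2\ge g$. \qed

\section{Applications to surface bundles: Theorem \ref{thm:D}}\label{sec:kunneth}

Suppose that the monodromy lies in $\K_g$. The bundle $E\times_BE\to E$, with the diagonal section, has a monodromy $\pi_1E\to\I_{g,*}$. Its composite with $\tau_1$ takes values in $\Omega\wedge H\cong H$, and on $\pi_1\Sigma$ it is the abelianization, up to sign. This homomorphism provides integral lifts $x_j\in H^1(E)$.

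Every loop in $B$ has a lift to $\pi_1E$ in the kernel of this homomorphism. The lift is a section of the mapping torus over the loop. The classes $x_j$ vanish on this section, and the pointed monodromy lies in $\K_{g,*}$. By \eqref{eq:tau}, each class $\pi_!(x_ix_jx_l)$ vanishes on the loop. These classes are therefore zero in $H^1(B)=\Hom(\pi_1B,\Z)$.

By Lemma \ref{lem:subring}, the $\Z$-span of $1,x_j,\omega$ is a subring of $H^*(E)$. It restricts isomorphically to $H^*(\Sigma)$, so we obtain a ring homomorphism $s:H^*(\Sigma)\to H^*(E)$ splitting the restriction to a fiber. The Leray--Hirsch theorem gives (2), and it gives (3) in the same way.

Conversely, assume (2) or (3). The isomorphism provides a ring homomorphism $s:H^*(\Sigma;\Q)\to H^*(E;\Q)$. It also shows that $H^1(E;\Q)/H^1(B;\Q)$ has dimension $2g$. This quotient embeds in the monodromy invariants of $H^1(\Sigma;\Q)$. So the bundle is Torelli, and $s$ provides lifts of a basis of $H^1(\Sigma;\Q)$ whose triple products all vanish.

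Restrict to the mapping torus of a monodromy element, and choose a pointed representative $f$ of that element. The lifts given by $s$ differ from those vanishing on the section by multiples of the generator of $H^1(S^1)$. Expanding \eqref{eq:tau} gives $\tau_1(f)\in\Omega\wedge(H\otimes\Q)$. Since $\Omega\wedge H$ is a direct summand of $\wedge^3H$, the monodromy lies in $\K_g$.

It remains to prove the two vanishing statements. Assume (1), with $s$ the integral splitting constructed above. The diagonal class $\delta\in H^2(E\times_BE)$ is characterized by the identities $(\mathrm{pr}_1)_!(\delta\cdot(1\times x))=x$, for $x$ in the basis $1,x_j,\omega$. The image under $s\otimes s$ of the diagonal class of $\Sigma$ satisfies them, so it equals $\delta$. Restricting to the diagonal gives
\[
\bar e=(2-2g)\,\omega .
\]
Hence $\bar e^{\,2}=0$, and $e_i=0$ in integral cohomology for all $i\ge1$.

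Finally, over $\K_{g,*}$ apply Lemma \ref{lem:subring} to the lifts vanishing on the section. Again $R=\Z$, so every product of three or more of these lifts is zero. By \eqref{eq:tau}, $\tau_k=0$ for all $k\ge1$. \qed

\end{document}
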